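\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Optimal rates for grazing collisions]{Optimal rates in the asymptotic of
grazing collisions for the Kac equation without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the convergence, in the Wasserstein distance $W_2$, of the Kac equation to
its Fokker--Planck limit. We first prove that it is uniform in time for every
initial datum with finite energy. Next, when the angles are of size $\eps$, we find
the exact order of the worst error under a moment bound of any order $p\ge2$. For
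$p\ge6$, this order is $\eps^2$ at positive times, whereas the known rate was
$\eps$. We finally consider the replacement of the collisions with angle below
$\eps$ by a diffusion. With four moments, the error is $O(\eps)$ uniformly in time
and in the cross section. With eight moments and a singularity $|\theta|^{-1-\nu}$,
its optimal order at positive times is $\eps^{4-\nu}$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The model}
Kac's model for the velocity distribution $f_t$ of a one-dimensional gas is
\begin{equation}\label{K}
\partial_tf_t(v)=Q_\beta(f_t)(v):=\int_\R\int_{-\pi}^{\pi}
\big[f_t(v')f_t(v_*')-f_t(v)f_t(v_*)\big]\beta(\theta)\,d\theta\,dv_*,
\end{equation}
with $v'=v\cos\theta-v_*\sin\theta$ and $v_*'=v\sin\theta+v_*\cos\theta$. The cross
section $\beta$ is even and nonnegative, and $\int\theta^2\beta<\infty$. We omit
$d\theta$ in angular integrals. We write $m_p(f)=\int|v|^pf(dv)$ and, by scaling,
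always assume that the energy $m_2$ equals $1$. Errors are measured by
$W_2(f,g)=\inf\{\|X-Y\|_2:X\sim f,\ Y\sim g\}$.

\subsection{Asymptotic of grazing collisions}
If $\int\theta^2\beta_\eps=1$ and $\int\theta^4\beta_\eps\to0$, the solution
$g_t^\eps$ of \eqref{K} with cross section $\beta_\eps$ approaches the solution of
\begin{equation}\label{FP}
\partial_tg_t=\tfrac12\,\partial_v(\partial_vg_t+vg_t).
\end{equation}
After Toscani \cite{Tos}, Fournier and Godinho \cite[Theorem 2.3]{FG} obtained
\[
\sup_{t\ge0}W_2^2(g_t^\eps,g_t)\le C\,m_4(g_0)\int\theta^4\beta_\eps .
\]
This is a rate $\eps$ when the angles are bounded by $\eps$, and they expected it to
be optimal. We know of no later improvement.

We will remove the assumption $m_4(g_0)<\infty$ and identify the optimal rate for
each number of moments. The rate $\eps$ is indeed attained, but only in an initial
layer. For the usual rescaled cross sections and $m_6(g_0)<\infty$, we will prove
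\[
W_2(g_t^\eps,g_t)\le C\,\frac{\eps^2}{\sqrt{t\wedge1}}\qquad(t>0),
\]
with a matching lower bound for $\eps^2\le t\le1$. The datum may be singular, and six
is the least number of moments giving the rate $\eps^2$.

\subsection{Replacing grazing collisions by a diffusion}
Write $\beta=\beta_0+\beta_1$, with both parts even and nonnegative, $\beta_0\neq0$
and $\beta_1$ integrable. Put $b=\int(1-\cos\theta)\beta_0$ and consider
\begin{equation}\label{M}
\partial_t\bar f_t=Q_{\beta_1}(\bar f_t)+b\,\partial_v(\partial_v\bar f_t+v\bar f_t),
\qquad\bar f_0=f_0 .
\end{equation}
When $\beta_0=\beta\one_{|\theta|<\eps}$, we write $f_t^\eps$ for $\bar f_t$. With
four moments, \cite[Theorem 2.5]{FG} gives
$W_2^2(f_t,f_t^\eps)\le C\eps^2\min(1+t,1/\int\theta^2\beta_0)$. We will show that the
last factor can be dropped. If $\beta(\theta)\approx|\theta|^{-1-\nu}$ and the datum
has $8-\nu$ moments, we will obtain the optimal rate $\eps^{4-\nu}$ at positive times.

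\subsection{Comments}
For the Boltzmann equation, Godinho \cite{God} proved rates below $\eps^{1/2}$ in the
grazing limit for soft potentials. He and Zhou \cite{HZ} obtained the rate
$\eps^{3-\nu}$ for the analogue of \eqref{M}, with hard potentials, smooth data and
time-dependent constants. Bally and Qin \cite{BQ} studied the Gaussian replacement of
small jumps in total variation. For sums of independent variables, Bobkov \cite{Bob}
proved faster Wasserstein rates under Cram\'er's condition and matching moments, and
Bonis \cite{Bon} noted a logarithmic gain under low moment assumptions. Both effects
have counterparts here.

We use several known ideas. As in \cite{FG}, the first estimate relies on a theorem
of Rio \cite{Rio}. We apply it once to the whole McKean tree \cite{McK}, in the spirit
of Gabetta and Regazzini \cite{GR}, and this avoids any Gr\"onwall argument. Lemma
\ref{dual} is a variant of Rio's comparison of $W_2$ with the Zolotarev distance (see
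\cite{BB}) which also retains an $L^2$ bound, as in Peyre \cite{Pey}. Lemma
\ref{split} is a multiscale form of the splitting method used in \cite{BQ}, and is
close to the decomposition into uniform laws used in \cite{BCG}.

The second order bounds require $\beta_0$ to be supported in $[-\eps,\eps]$. Other
cross sections are covered only by Theorem \ref{T1}.

\subsection{Plan of the paper}
The results are stated in Section 2, and Section 3 represents the solutions by trees.
Theorem \ref{T1} is proved in Section 4. Sections 5 and 6 give the second order upper
bounds, and Section 7 the lower bounds. An appendix collects three general tools.

\section{Results}

\subsection{Weak solutions}
Solutions are families of probability measures with locally bounded energy, which
satisfy the equations against $C_b^2$ test functions. They exist, are unique and
conserve energy \cite[Propositions 2.2 and A.6]{FG}. We set
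\[
\kappa=\int\theta^2\beta_0,\qquad\kappa_4=\int\theta^4\beta_0,\qquad
\gamma=\int(1-\cos\theta)^2\beta_0,\qquad\tau=t\wedge1 .
\]
For $p\ge2$ and $M\ge2$, let $\mathcal A_p(M)$ be the set of probability measures with
$m_2=1$ and $m_p\le M$.

\subsection{A uniform estimate with finite energy}
Our first result covers both approximations.

\begin{theo}\label{T1}
There is a universal constant $C$ such that, for every splitting
$\beta=\beta_0+\beta_1$, every $f_0$ with unit energy and every $t\ge0$,
\[
W_2^2(f_t,\bar f_t)\le C\int_\R v^2
\min\Big(1-e^{-2bt},\ \frac{\kappa_4}{\kappa}\,v^2\Big)f_0(dv).
\]
If $\beta_1=0$ and $\kappa=1$, the same holds with $\bar f_t$ replaced by the solution
$g_t$ of \eqref{FP} starting from $f_0$.
\end{theo}

By dominated convergence, $\sup_tW_2(g_t^\eps,g_t)\to0$ for every datum with finite
energy. Moreover $\sup_tW_2^2(f_t,f_t^\eps)\le Cm_4(f_0)\eps^2$ for every cross section.

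\subsection{Asymptotic of grazing collisions}
We consider cross sections such that
\begin{equation}\tag{G}
\int\theta^2\beta_\eps=1,\qquad\beta_\eps=0\text{ outside }[-\eps,\eps],\qquad
0<\eps\le1/2 .
\end{equation}
The family is \emph{rescaled} if $\beta_\eps(\theta)=\eps^{-3}B(\theta/\eps)$ for a
fixed $B$. For $0<\delta\le1$, put
\[
\rho_p(\delta)=\Big(\frac{\delta}{\sqrt{\log(e/\delta)}}\Big)^{(p-2)/2}
\quad\text{if }2\le p<6,\qquad\rho_p(\delta)=\delta^2\quad\text{if }p\ge6 .
\]

\begin{theo}\label{T2}
Assume {\rm(G)} and let $p\ge2$.

{\rm(i)} For all $g_0\in\mathcal A_p(M)$ and all $t\ge\sqrt\eps$,
\[
W_2(g_t^\eps,g_t)\le C\sqrt\tau\,\rho_p(\eps/\sqrt\tau),
\]
where $C$ depends only on $p$ and $M$. For a rescaled family this holds for all
$t\ge\eps^2$, with $C$ also depending on $B$.

{\rm(ii)} Suppose that $\int\theta^4\beta_\eps\ge c_1\eps^2$ for some $c_1>0$, as is the
case for rescaled families. There is $c=c(p,c_1)>0$ such that, for $\eps$ small and each
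$t\in[\eps^2,1]$, some $g_0\in\mathcal A_p(2)$ satisfies
$W_2(g_t^\eps,g_t)\ge c\sqrt t\,\rho_p(\eps/\sqrt t)$.
\end{theo}

For $t\le\eps^2$, Theorem \ref{T1} gives $W_2\le C\sqrt t$, which completes the bound
announced in the introduction.

\begin{coro}\label{C}
Assume {\rm(G)} and $\int\theta^4\beta_\eps\ge c_1\eps^2$. Fix $p\ge2$, $M\ge2$ and
$t_0\in(0,1]$. As $\eps\to0$,
\begin{align*}
\sup_{g_0\in\mathcal A_p(M)}\ \sup_{t\ge t_0}W_2(g_t^\eps,g_t)&\asymp\rho_p(\eps),\\
\sup_{g_0\in\mathcal A_p(M)}\ \sup_{t\ge0}W_2(g_t^\eps,g_t)&\asymp
\begin{cases}\rho_p(\eps)&\text{if }p<4,\\ \eps&\text{if }p\ge4.\end{cases}
\end{align*}
\end{coro}

\subsection{Error of the diffusion approximation}
We now fix $\beta$ and assume that, for some $\nu\in(0,2)$,
\begin{equation}\tag{S}
\int_{|\theta|<r}\theta^2\beta\asymp r^{2-\nu},\qquad0<r\le1 .
\end{equation}

\begin{theo}\label{T3}
Assume {\rm(S)} and let $p\ge2$.

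{\rm(i)} For $f_0\in\mathcal A_p(M)$, $\eps\le1/2$ and $t\ge\eps^\nu$,
\[
W_2(f_t,f_t^\eps)\le C\,\tau^{1/\nu}
\big(\eps\,\tau^{-1/\nu}\big)^{\min(4-\nu,\,(p-\nu)/2)},
\]
where $C$ depends only on $p$, $M$ and $\beta$. In particular
$\sup_{t\ge1}W_2(f_t,f_t^\eps)\le C\eps^{4-\nu}$ if $p\ge8-\nu$.

{\rm(ii)} If $m_6(f_0)<\infty$ and $m_4(f_0)\ne3$, then
$\liminf_{\eps\to0}\eps^{\nu-4}W_2(f_t,f_t^\eps)>0$ for every $t>0$.
\end{theo}

We do not claim that (i) is optimal when $p<8-\nu$.

\subsection{System of particles}
Let $\mu_t^{n,\eps}$ be the empirical measure of the particle system of \cite{FG}.
By \cite[Proposition 6.2]{FG}, $\E W_2^2(f_t^\eps,\mu_t^{n,\eps})$ is at most
$C(1+t)^2$ times the supremum over $[0,t]$ of the same error for $n$ independent
samples. The latter is $O(n^{-1/2})$ when a moment of order $p>4$ is bounded
\cite[Theorem 1]{FGu}. Under (S) and $m_{8-\nu}(f_0)<\infty$, Theorem \ref{T3}
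therefore gives
\[
\E W_2^2(f_t,\mu_t^{n,\eps})\le C\big(\eps^{8-2\nu}+(1+t)^2n^{-1/2}\big),\qquad t\ge1 .
\]
The corresponding term in $\eps$ in \cite[Theorem 2.7]{FG} is $(1+t)^3\eps^2$.

\section{Probabilistic interpretation of the equations}

The letter $N$ denotes a standard Gaussian variable, independent of the other objects.

Let $\beta$ be integrable. A \emph{$\beta$-tree} starts from one leaf of weight $1$.
Each leaf of weight $a$ is replaced, at rate $\beta(\theta)d\theta$, by two leaves of
weights $a\cos\theta$ and $-a\sin\theta$. The weights $(a_e)$ at any age satisfy
$\sum_ea_e^2=1$. The \emph{principal} leaf is reached by always choosing the cosine.
The \emph{spine} is the line that always chooses the factor of larger modulus, and the
subtrees leaving it are the \emph{side branches}.

\begin{lemme}\label{tree}
Let $\beta$ be integrable, and let $(X_e)$ be i.i.d.\ and independent of the trees.
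\begin{enumerate}
\item Given the shape of the tree and the moduli of its angles, the signs of the
non-principal weights are independent and uniform.
\item If $X_e\sim f_0$ and $(a_e)$ is a $\beta$-tree of age $t$, then
$\sum_ea_eX_e\sim f_t$. If $(\tilde a_e)$ is a $\beta_1$-tree of age $t$, then
\begin{equation}\label{repM}
e^{-bt}\sum_e\tilde a_eX_e+\sqrt{1-e^{-2bt}}\,N\sim\bar f_t .
\end{equation}
\item Both flows are non-expanding for $W_2$, and
$m_p(f_t)+m_p(\bar f_t)\le C_p\,m_p(f_0)$ for $p\ge2$.
\item One has $\E\sum_ea_e^4=e^{-\lambda_4(\beta)t}$, where
$\lambda_4(\beta)=2\int\sin^2\theta\cos^2\theta\,\beta$.
\item At ages at most $1$, the modulus of the weight of the spine has negative moments
of all orders, bounded in terms of $\int\theta^2\beta$.
\end{enumerate}
\end{lemme}

\begin{proof}
Assign to each non-principal leaf the last branching at which its line chooses the
sine. This is a bijection onto the branchings. The sign of the leaf is the sign of that
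angle, times a function of the moduli and of earlier signs. This proves (1).

Conditioning on the first branching shows that the characteristic function of
$\sum a_eX_e$ solves
$\partial_t\hat f(\xi)=\int[\hat f(\xi\cos\theta)\hat f(-\xi\sin\theta)-\hat f(\xi)]\beta$,
which is \eqref{K}. The right-hand side commutes with the map
$\hat f(\xi)\mapsto\hat f(r\xi)e^{-(1-r^2)\xi^2/2}$, as is classical for Maxwellian
models. This gives \eqref{repM}.

By (1), $\E(\sum a_e(X_e-X'_e))^2=\E(X_e-X'_e)^2$ for i.i.d.\ pairs $(X_e,X_e')$. This is
Tanaka's contraction \cite{Tan}. The inequalities of Khintchine and Jensen give
$\E|\sum a_eX_e|^p\le C_p\E(\sum a_e^2X_e^2)^{p/2}\le C_pm_p(f_0)$, whence (3).
Point (4) follows from $1-\cos^4\theta-\sin^4\theta=2\sin^2\theta\cos^2\theta$, and (5)
from $\max(|\cos\theta|,|\sin\theta|)^{-q}\le1+C_q\theta^2$.
\end{proof}

If $\beta_0$ is not integrable, replace it by $\beta_0\one_{|\theta|>1/n}$. The
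corresponding solutions of \eqref{K} have unit energy and are equicontinuous in time.
The angles below $r$ contribute $O(\int_{|\theta|<r}\theta^2\beta)$ to the weak
formulation, uniformly in $n$. Every weak limit point therefore solves \eqref{K}, and
by uniqueness the solutions converge to $f_t$. Formula \eqref{repM} passes to the limit
as well. Since $W_2$ is lower semicontinuous, upper bounds need only be proved for
these truncations, with $n$ large.

\section{The uniform estimate}

We prove Theorem \ref{T1}, assuming that $\beta_0$ is integrable and $t>0$. Put
$\sigma^2=1-e^{-2bt}$, $\bar\eps^2=\kappa_4/\kappa$ and
$d=\int\sin^2\theta\,\beta_0=2b-\gamma$. Let $\mathcal R$ be the integral in the
statement. Since $v^2\min(1,v^2)\ge v^2-1/4$, we have
$\mathcal R\ge\frac34\min(\sigma^2,\bar\eps^2)$.

\smallskip
\underline{Step 1}: the decomposition. In a $\beta$-tree of age $t$, give each branching
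the type $0$ or $1$ according to $\beta=\beta_0+\beta_1$. Call a leaf \emph{black} if its
line chooses the sine at some branching of type $0$, and \emph{white} otherwise. The
white leaves form a $\beta_1$-tree $(\tilde a_e)$, and their weights are
$\tilde a_eZ_e$. Given this tree, each $Z_e$ is distributed as
$Z=\prod_i\cos\theta_i$, where $(\theta_i)$ is a Poisson process of intensity
$t\beta_0$. Thus
\[
\E Z=e^{-bt},\qquad\E Z^2=e^{-dt},\qquad
\E Z^4=\exp\Big(-2dt+t\int\sin^4\theta\,\beta_0\Big).
\]
Write $\sum a_eX_e=A+A'$, where $A$ is the white part, and put
$\bar A=e^{-bt}\sum\tilde a_eX_e$. Then $\bar A+\sigma N\sim\bar f_t$, and Lemma
\ref{tree}(1) gives $\E(A-\bar A)^2=\Var Z\le\sigma^2$. The squares of the black weights
add up to $S^2=\sum\tilde a_e^2(1-Z_e^2)$, and $\E A'^2=\E S^2\le\sigma^2$. Hence
$W_2(f_t,\bar f_t)\le3\sigma$, which settles the case $\bar\eps\ge\sigma$.

\smallskip
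\underline{Step 2}: the white part. Suppose now that $\bar\eps<\sigma$. Then
$d\ge\kappa-\kappa_4/3\ge2\kappa/3$ and
$te^{-dt}\le\int_0^te^{-du}du\le\sigma^2/d$. The formulas above give
\[
\Var Z\le\gamma te^{-dt}\le2\sigma^2\bar\eps^2,\qquad
\Var Z^2\le\kappa_4te^{-dt}\le2\sigma^2\bar\eps^2 .
\]
By Jensen's inequality,
\[
\E(S-\sigma)^2\le\sigma^{-2}\E(Z^2-e^{-2bt})^2
=\sigma^{-2}\big(\Var Z^2+(\Var Z)^2\big)\le C\bar\eps^2 .
\]

\underline{Step 3}: the black part. Condition on the shape, the types, the moduli of the
angles, and the weights and values of the white leaves. The black terms $a_eX_e$ are
then independent and symmetric. Lemma \ref{rio} and the convexity of $W_2^2$ give
\[
W_2^2(f_t,\bar f_t)\le2\Var Z+C\E(S-\sigma)^2
+C\E\sum_{e\text{ black}}a_e^2X_e^2\min\Big(1,\frac{a_e^2X_e^2}{\sigma^2}\Big).
\]
Group the black leaves according to the branching at which their line became black. If
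a white weight $a$ branches with angle $\theta$, the resulting group satisfies
$|a_e|\le|\theta|$ and $\sum a_e^2\le a^2\theta^2$. At age $u$, the squares of the white
weights have mean sum $e^{-du}$. The last expectation is therefore at most
\[
\int_0^te^{-du}du\iint\theta^2v^2\min\Big(1,\frac{\theta^2v^2}{\sigma^2}\Big)
\beta_0(\theta)\,d\theta\,f_0(dv)\le\frac\kappa d\,\mathcal R\le\frac32\mathcal R .
\]
This proves the first assertion.

\smallskip
\underline{Step 4}: the Fokker--Planck equation. If $\beta_1=0$ and $\kappa=1$, then
$\bar f_t=g_{2bt}$ and $\max(4/\pi^2,1-\kappa_4/12)\le2b\le1$. The measure $g_u$ is the
law of $e^{-u/2}X+\sqrt{1-e^{-u}}N$ with $X\sim f_0$. This curve has speed
$\frac12(e^u-1)^{-1/2}$ in $L^2$, so
\begin{equation}\label{time}
W_2(g_{2bt},g_t)\le C\sqrt\tau\,\kappa_4 .
\end{equation}
Since $\tau\kappa_4^2\le C\mathcal R$, the proof is complete.\hfill$\square$

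\section{The regularizing effect of collisions}

Sections 5 and 6 treat (G) and (S) together. In case (G), take $\beta_0=\beta_\eps$,
$\beta_1=0$ and $\nu=2$. In case (S), take $\beta_0=\beta\one_{|\theta|<\eps}$. Fix $t$ as
in Theorem \ref{T2}(i) or \ref{T3}(i), and set
\[
\ell=\tau^{1/\nu},\qquad\delta=\eps/\ell\le1,\qquad\text{so that}\qquad
\kappa\tau\le C\ell^2\delta^{2-\nu}.
\]
The constants $c,C>0$ depend only on the quantities allowed in those statements.

Theorem \ref{T1} gives $W_2(f_t,\bar f_t)\le C\ell\delta^{1-\nu/2}$. We may thus assume
that $\delta$ is small and that $2<p\le8$. We make two further reductions. First, we
truncate $\beta_0$ as in Section 3, with $n$ as large as needed for the given $\eps$ and
$t$. Second, we replace the datum $X\sim f_0$ by $\sqrt{1-\eta_0^2}\,X+\eta_0N$, where
$\eta_0=\ell\delta^4/2$. By Lemma \ref{tree}(3), this moves both solutions by at most
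$\ell\delta^4$, which is below all the claimed bounds.

From now on, $\zeta$ is a sum of $50$ independent uniform variables on $[-1/2,1/2]$, and
$\varphi$ is its density. We say that $L$ is a \emph{good scale} if $0<L\le\ell$ and
$\E(\ell/L)^{42}\le C$. Probability spaces are enlarged when needed.

\subsection{Extraction of a smooth component}
Let $\tilde V=\sum\tilde a_eX_e$ come from a $\beta'$-tree of age at least $\tau/4$,
where $\beta'\le\beta$ and the $X_e$ are i.i.d.\ with unit energy. A subtree rooted at
age $u$, with its weights normalized, defines a variable of the same kind. Let $F_u$ be
the real part of its characteristic function. Call an angle \emph{small} if
$|\theta|\le\ell\wedge\frac12$, and set
\[
\psi_u(\xi)=\int_{\theta\text{ small}}\big(1-F_u(\xi\sin\theta)^2\big)\beta' .
\]

\begin{lemme}\label{smooth}
Let $0<\eta\le\ell/2$ and $\varsigma=\min(\nu,1/8)$. Assume that
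\begin{equation}\label{ND}
\tau\psi_u(\xi)+\eta^2\xi^2\ge c(\ell|\xi|)^\varsigma\qquad
\text{for }u\le\tau/4\text{ and }\ell|\xi|\ge1 .
\end{equation}
Let $J$ be either half of $[0,\tau/4]$. Then
$\sqrt{1-\eta^2}\,\tilde V+\eta N=V'+L\zeta$ with a good scale $L$. Here $\zeta$ is
independent of the collection formed by $V'$, $L$, and the weights and values of all
leaves outside the side branches born during $J$.
\end{lemme}

\begin{proof}
Cut $J$ into $m=500$ equal intervals $J_k$. Let $Z_k$ be $\sqrt{1-\eta^2}$ times the
weight of the spine at the start of $J_k$. For $u\in J_k$, let $z_u$ be the factor
acquired by the spine since the start of $J_k$, and let $\underline z_k=\inf_{J_k}|z_u|$.
Put
\[
U_k=\eta m^{-1/2}N_k-\sum_iz_{u_i-}\sin\theta_i\,W_i .
\]
The sum runs over the branchings $(u_i,\theta_i)$ of the spine in $J_k$ with a small
angle, $W_i$ is the variable of the corresponding side branch, and the $N_k$ are
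independent standard Gaussian variables. Since $|Z_k|\le1$, our variable can be realized
as $\sum_kZ_kU_k$, plus the contribution of the other leaves, plus a further Gaussian
term.

Let $\mathcal H_k$ record the branchings of the spine in $J_k$, except for the signs of
the small angles. The pairs $(\mathcal H_k,U_k)$ are independent, and
$\E U_k^2\le\eta^2+\tau\int_{|\theta|\le\ell}\theta^2\beta\le C\ell^2$. Given
$\mathcal H_k$, the density $\varrho_k$ of $U_k$ satisfies
\[
|\hat\varrho_k(\xi)|^2=e^{-\eta^2\xi^2/m}\,\Pi,\qquad
\Pi=\prod_iF_{u_i}(z_{u_i-}\xi\sin\theta_i)^2 .
\]
By the compensation formula, $\Pi\exp(\int_{J_k}\psi_u(z_u\xi)du)$ has mean $1$. Hence
\eqref{ND} gives, for $z\in(0,1]$ and $z\ell|\xi|\ge1$,
\[
\E\big[|\hat\varrho_k(\xi)|^2;\ \underline z_k\ge z\big]\le
\exp\big(-c(z\ell|\xi|)^\varsigma\big).
\]
By Plancherel's formula, $\E[\|\varrho_k'\|_2^2;\ \underline z_k\ge z]\le C(z\ell)^{-3}$.

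Apply Lemma \ref{split} conditionally on $\mathcal H_k$, independently for each $k$, to
write $U_k=U_k'+L_k\zeta_k$. With Lemma \ref{tree}(5) and $z=r^{1/5}$, we find
\[
\PP(L_k<r\ell)\le Cr^2+Cr^{1/2}z^{-3/2}+Cz\le Cr^{1/5}.
\]
Thus $\PP(\max_kL_k<r\ell)\le Cr^{100}$. Choose $k$ maximizing $L_k$, and set
$L=|Z_k|L_k$ and $\zeta=\operatorname{sign}(Z_k)\zeta_k$. Lemma \ref{tree}(5) and the
Cauchy--Schwarz inequality show that $L$ is a good scale. The independence holds by
construction.
\end{proof}

\subsection{An interpolation between the two equations}
For $s\in[0,t]$, let $\mu_s$ be obtained by running \eqref{K} on $[0,s]$ and then
\eqref{M} on $[s,t]$. Thus $\mu_0=\bar f_t$ and $\mu_t=f_t$. By \eqref{repM}, $\mu_s$ is
the law of
\begin{equation}\label{V}
V=\sum_ex_e+\sigma N,\qquad x_e=a_eX_e,\qquad a_e=e^{-b(t-s)}\tilde a_e,\qquad
\sigma^2=1-e^{-2b(t-s)},
\end{equation}
where $(\tilde a_e)$ is a $\beta_1$-tree of age $t-s$ and the $X_e$ are i.i.d.\ with law
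$f_s$.

\begin{lemme}\label{struct}
The leaves in \eqref{V} can be divided, in a way depending only on the tree, into two
classes. For each class $\mathcal C$, one can write
\[
V=V'+L\zeta,\qquad x_e=x_e'+\iota_eL\zeta\quad(e\in\mathcal C).
\]
Here $L$ is a good scale and $\zeta$ is independent of
$(V',L,(a_e,x_e',\iota_e)_{e\in\mathcal C})$. Moreover $\iota_e\in\{0,1\}$,
$\sum\iota_e\le1$ and $\iota_eL\le|a_e|$.
\end{lemme}

\begin{proof}
All the laws involved have unit energy and a bounded moment of order $p>2$. There is
therefore $c_0\in(0,1/2]$ such that
\begin{equation}\label{low}
1-F_u(\xi)^2\ge c\xi^2\ \text{ for }|\xi|\le c_0,\qquad
\psi_u(\xi)\ge c\xi^2\int_{|\theta|\le\min(\ell,1/2,c_0/|\xi|)}\theta^2\beta' .
\end{equation}

\underline{Step 1}: the case $t-s>\tau/4$. Here we take $\iota_e=0$. If $\sigma>\ell/2$,
Lemma \ref{smooth} with $\beta'=0$ extracts $L\zeta$ from $\sigma N$. Otherwise, use it
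with $\beta'=\beta_1$ and $\eta=\sigma$, noting that $\sigma^2\ge c\kappa\tau$. Condition
\eqref{ND} is then clear in case (G). In case (S), \eqref{low} and (S) give
$\tau\psi_u(\xi)+\sigma^2\xi^2\ge c\tau|\xi|^\nu=c(\ell|\xi|)^\nu$. The first class
consists of the leaves outside the side branches born in $[0,\tau/8]$, and for it we take
$J=[0,\tau/8]$. For the remaining leaves we take the other half.

\smallskip
\underline{Step 2}: the case $t-s\le\tau/4$. Now $f_s$ is the law of
$\sqrt{1-\eta_0^2}\,\tilde V+\eta_0N$, where $\tilde V$ comes from a $\beta$-tree of age
$s\ge3\tau/4$ and from the original datum. Steps 3 and 4 check \eqref{ND} for this tree,
with $\eta=\eta_0$. Granting this, let $e_0$ be the leaf at the end of the spine in
\eqref{V}, and write $X_{e_0}=X'+L'\zeta'$ by Lemma \ref{smooth}. Take a single class,
$L=|a_{e_0}|L'$, $\zeta=\operatorname{sign}(a_{e_0})\zeta'$ and
$\iota_e=\one_{e=e_0}$. The proof of Lemma \ref{smooth} bounds $\E(\ell/L')^{42}$, and
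$a_{e_0}$ is independent of $L'$. By Lemma \ref{tree}(5), $L$ is a good scale.

\smallskip
\underline{Step 3}: the extreme frequencies. If $\ell|\xi|\ge\delta^{-8}$, then
$\eta_0^2\xi^2\ge\ell|\xi|/4$. The other frequencies form a bounded set, on which the
truncation of $\beta_0$ is harmless for $n$ large. In case (S), \eqref{low} gives
$\tau\psi_u(\xi)\ge c(\ell|\xi|)^\nu$ there, and we are done. In case (G), it gives
$\psi_u(\xi)\ge c\xi^2$ for $|\xi|\le c_0/\eps$. It remains to prove, in case (G), that
\begin{equation}\label{mid}
\tau\psi_u(\xi)\ge c/\delta\qquad\text{for }c_0/\eps\le|\xi|\le\ell^{-1}\delta^{-8}.
\end{equation}

\underline{Step 4}: proof of \eqref{mid}. Suppose first that the family is rescaled. If
$W$ is the variable of a subtree, then $1-F_u(\xi)^2\ge\E\sin^2(\xi W)$ and
$\PP(|W|\ge1/2)\ge c$. For $|\lambda|\ge c_0/2$, the set of $x\in[-1,1]$ with
$|\sin(\lambda\eps^{-1}\sin\eps x)|\le r$ has measure at most $Cr$. Taking $r$ small, we
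get $\int\sin^2(\lambda\eps^{-1}\sin\eps x)(B(x)\wedge1)dx\ge c$. With
$\lambda=\eps\xi W$, this yields $\tau\psi_u(\xi)\ge c\tau\eps^{-2}=c\delta^{-2}$.

Consider now a general family, with $\tau\ge\sqrt\eps$. Write $F^r$ and $\psi^r$ for the
functions associated with a subtree of age $r$. We claim that, for $0\le k\le8$,
\[
1-F^r(\xi)^2\ge c\tau\min(1,\xi^2)\qquad\text{if }r\ge k\tau/20
\text{ and }|\xi|\le c_0\eps^{-k}.
\]
The case $k=0$ is \eqref{low}. The claim at rank $k$ implies
\begin{equation}\label{ind}
\psi^r(\xi)\ge c\tau\min(\xi^2,\eps^{-2})\qquad\text{if }r\ge k\tau/20
\text{ and }|\xi|\le c_0\eps^{-k-1}.
\end{equation}
With \eqref{low} and $\tau\ge\eps^2$, we obtain
$\psi^r(\xi)\ge c\min(1,\xi^2)$ in the same range.

Let $r\ge(k+1)\tau/20$ and $|\xi|\le c_0\eps^{-k-1}$. For $u\le\tau/20$, let $z_u$ be the
weight of the spine and put
$\Pi_u=\prod_{u_i\le u}F^{r-u_i}(z_{u_i-}\xi\sin\theta_i)^2$. Then
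$F^r(\xi)^2\le\E\Pi_u$ and $\PP(z_u<1/2)\le2bu\le1/2$. Hence
\[
\frac d{du}\E\Pi_u=-\E\big[\Pi_u\psi^{r-u}(z_u\xi)\big]
\le-c\min(1,\xi^2)\Big(\E\Pi_u-\frac12\Big).
\]
Thus $F^r(\xi)^2\le\frac12+\frac12e^{-c\tau\min(1,\xi^2)}$, which is the claim at rank
$k+1$.

Our subtrees have age at least $\tau/2$, and
$\ell^{-1}\delta^{-8}\le c_0\eps^{-9}$ because $\eps\le\delta$ is small. So \eqref{ind}
with $k=8$ gives $\tau\psi_u(\xi)\ge c\tau^2\eps^{-2}\ge c/\eps\ge c/\delta$.
\end{proof}

\section{Second order estimates}

We keep the setting of Section 5 and put $w=\sup_{s\le t}W_2(\mu_0,\mu_s)$, which we may
assume positive. By Lemma \ref{dual}, there are $s_0\le t$ and a smooth function $h$,
whose derivatives of order at least $2$ are bounded, such that
\begin{equation}\label{h}
|h''|\le1,\qquad\sup_{s\le t}\|h'\|_{L^2(\mu_s)}\le3w,\qquad
\int h\,d(\mu_{s_0}-\mu_0)\ge w^2/20 .
\end{equation}
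The second bound passes from $\mu_0$ to $\mu_s$ because $h'$ is $1$-Lipschitz. Fix
$Y\ge1$ and define
\[
h^*(v)=\sup_{|z|\le2Y\ell}|h'(v+z)|,\qquad H=\sup_{s\le t}\|h^*\|_{L^2(\mu_s)},\qquad
\alpha=\min(p-2,\,p/3,\,2).
\]
Steps 1 to 5 will prove that $\bar w=w/\ell$ satisfies
\begin{equation}\label{main}
\bar w^2\le C\delta^{2-\nu}\Big[Y^8\delta^\alpha\bar w+(\delta/Y)^{p-2}+\delta^p
+Y^8\delta^{p-2}\min(1,H/\ell)\Big].
\end{equation}

\underline{Step 1}: differentiation in $s$. Let $T_u$ be the flow of \eqref{M}, and
consider $G(s,s')=\int h\,d(T_{t-s}f_{s'})$. Given the tree in \eqref{V}, this expression
is multilinear in the laws of the leaves. The number of leaves has all moments, so we may
differentiate leaf by leaf. The derivative in $s'$ inserts $Q_\beta(f_{s'})$ at one leaf.
By the semigroup property, the derivative in $s$ inserts minus the right-hand side of
\eqref{M}. Both derivatives are continuous, and their $\beta_1$ parts cancel.

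Let $X_*\sim f_s$ be independent of everything else. Put $y_e=a_eX_*$ and
$\Delta_e=(\cos\theta-1)x_e-y_e\sin\theta$. We obtain
\[
\frac d{ds}\int h\,d\mu_s=\E\sum_e\Big\{\int[h(V+\Delta_e)-h(V)]\beta_0
-b\big(a_e^2h''(V)-x_eh'(V)\big)\Big\}.
\]
Now $\int\Delta_e\beta_0=-bx_e$, and the mean of $\int\Delta_e^2\beta_0$ over $X_*$ is
$\gamma x_e^2+(2b-\gamma)a_e^2$. Therefore
\begin{equation}\label{duh}
\frac d{ds}\int h\,d\mu_s=\frac\gamma2\,\E\Big[h''(V)\sum_e(x_e^2-a_e^2)\Big]
+\E\sum_e\int R_e\,\beta_0,
\end{equation}
where $R_e=h(V+\Delta_e)-h(V)-\Delta_eh'(V)-\frac12\Delta_e^2h''(V)$. We bound the
contribution of each class of Lemma \ref{struct} separately. All sums below run over
one class.

\smallskip
\underline{Step 2}: preliminary bounds. For a smooth function $\Phi$ of $\zeta$, let
$\Phi^*=\max_{i\le7}|\partial_\zeta^i\Phi|$. Put
\[
\Gamma=(\ell/L)^7\max_{i\le7}|\varphi^{(i)}(\zeta)|/\varphi(\zeta).
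\]
The density $\varphi$ is of class $C^{48}$, is positive on $(-25,25)$, and is a monomial
of degree $49$ in the distance to each endpoint near it. Hence $\|\Gamma\|_6\le C$. Let
$U$ be affine in $\zeta$ with slope in $[L/2,L]$. Integrating by parts in $\zeta$, we get
for $1\le j\le k\le8$
\begin{equation}\label{ibp}
\big|\E[h^{(k)}(U)\Phi]\big|\le C\ell^{j-k}\,\E\big[|h^{(j)}(U)|\,\Gamma\,\Phi^*\big].
\end{equation}
In particular, by \eqref{h} and H\"older's inequality,
\begin{equation}\label{ibp2}
\big|\E[h^{(k)}(V)\Phi]\big|\le C\ell^{1-k}w\,\|\Phi^*\|_3 .
\end{equation}

Choose a smooth $\chi$ with $\one_{[-1,1]}\le\chi\le\one_{[-2,2]}$, and set
\[
\chi_e=\chi(\delta x_e),\quad I_e=\one_{\delta|y_e|\le Y},\quad
\bar x_e=\min\big(3,\delta|x_e|+\delta|a_e|\big),\quad\bar y_e=\delta|y_e|I_e .
\]
Since $|\partial_\zeta x_e|\le|a_e|$, we have
$((\delta x_e)^i\chi_e)^*\le C\bar x_e^i$ for $0\le i\le8$. Let $\E_a$ be the expectation
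given the tree. The $\bar x_e$ are independent under $\E_a$, and Lemma \ref{tree}(3)
gives
\begin{equation}\label{mom}
\E_a\bar x_e^q\le C_q(\delta|a_e|)^{q\wedge p}\quad(q\ge1),\qquad
\E_a\bar y_e^q\le CY^8(\delta|a_e|)^{q\wedge p}\quad(1\le q\le8).
\end{equation}

We have $\E\sum a_e^4\le e^{-(\lambda_4(\beta_1)+4b)(t-s)}$, and
$\lambda_4(\beta_1)+4b\ge\lambda_4(\beta)\ge c$. Since $\sum a_e^2\le1$, any fixed positive
power of $\max|a_e|$, or of $\sum|a_e|^q$ with $q>2$, has mean at most $e^{-c(t-s)}$. We
write $D=e^{-c(t-s)}$, where $c$ may decrease from line to line.

We shall use Rosenthal's inequalities under $\E_a$. For independent $\omega_e\ge0$, they
read
\begin{align*}
\Big\|\sum(\omega_e-\E\omega_e)\Big\|_3&\le C\Big(\sum\E\omega_e^2\Big)^{1/2}
+C\Big(\sum\E\omega_e^3\Big)^{1/3},\\
\Big\|\sum\omega_e\Big\|_3&\le C\sum\E\omega_e+C\Big(\sum\E\omega_e^3\Big)^{1/3}.
\end{align*}
With \eqref{mom}, the second one gives
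\begin{equation}\label{cube}
\Big\|\sum\bar x_e^3\Big\|_3\le C\delta^{(p\wedge3)/3}D .
\end{equation}

\underline{Step 3}: the first term of \eqref{duh}. Recall that
$\gamma\le\kappa\eps^2\le\kappa\delta^2$ and $\E_ax_e^2=a_e^2$. Split $x_e^2$ into
$x_e^2\chi_e$ and $x_e^2(1-\chi_e)$, and center both parts under $\E_a$. Since
$|h''|\le1$, the second part contributes at most $C\kappa\delta^pD$.

For the first part, let $\omega_e=(\delta x_e)^2\chi_e$ and
$\Phi=\sum(\omega_e-\E_a\omega_e)$. At most one term depends on $\zeta$, so
$\Phi^*\le|\Phi|+C\max\bar x_e^2$. Rosenthal's inequality and \eqref{mom} give
\[
\|\Phi^*\|_3\le C\big(\delta^{(p\wedge4)/2}+\delta^{(p\wedge6)/3}\big)D\le C\delta^\alpha D .
\]
By \eqref{ibp2}, this part contributes at most $C\kappa\delta^\alpha\bar wD$.

\smallskip
\underline{Step 4}: the large velocities. We have
$|R_e|\le\Delta_e^2\le2\theta^2(\delta^2x_e^2+y_e^2)$. The variables $x_e$ and $y_e$ are
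independent under $\E_a$, so Markov's inequality gives
\[
\E\sum\int|R_e|(1-\chi_eI_e)\beta_0\le C\kappa\big[(\delta/Y)^{p-2}+\delta^p\big]D .
\]

\underline{Step 5}: the Taylor expansion. It remains to treat $R_e\chi_eI_e$, where
\[
R_e=\sum_{k=3}^7\frac{\Delta_e^k}{k!}h^{(k)}(V)
+\int_0^1\frac{(1-r)^7}{7!}\Delta_e^8\,h^{(8)}(V+r\Delta_e)\,dr .
\]
Expand $\Delta_e^k$ into monomials $x_e^iy_e^j$ with $i+j=k$. After integration against
$\beta_0$, those with $j$ odd vanish, and the others have a coefficient at most
$C\kappa\eps^{2i+j-2}$. Integrate out $X_*$ and apply \eqref{ibp2} to the whole sum over
$e$. Since $\eps^{2i+j-2}\delta^{-k}\ell^{1-k}\le\ell^{-1}\delta^{i-2}$, such a monomial
contributes at most
\[
C\kappa\bar w\,\delta^{i-2}\Big\|\sum\bar x_e^i\,\E_a\bar y_e^j\Big\|_3 .
\]
We bound $\delta^{i-2}$ times this norm in three cases.
\begin{itemize}
\item If $j\ge4$, then \eqref{mom} gives $CY^8\delta^{(p\wedge4)-2}D$.
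\item If $j=2$, then $i\ge1$ and $\E_a\bar y_e^2\le\delta^2a_e^2$. Minkowski's inequality
and \eqref{mom} give $C\delta^{1+(p\wedge3)/3}D$.
\item If $j=0$, then $i\ge3$, and \eqref{cube} gives $C\delta^{1+(p\wedge3)/3}D$.
\end{itemize}
The monomials thus contribute at most $C\kappa Y^8\delta^\alpha\bar wD$.

For the integral remainder, fix $e$, $\theta$, $r$ and $X_*$. The slope of $V+r\Delta_e$
in $\zeta$ lies in $[L\cos\eps,L]$, and
\[
(\chi_eI_e\Delta_e^8)^*\le C\theta^8\delta^{-8}(\delta^8\bar x_e^8+\bar y_e^8).
\]
Where the left-hand side is nonzero, $|\Delta_e|\le2Y\ell$. Apply \eqref{ibp} with $j=2$
or with $j=1$, and use $\int\theta^8\beta_0\le\kappa\eps^6$. The remainder contributes at
most
\[
C\kappa\delta^{-2}\min(1,H/\ell)\Big\|\sum(\delta^8\bar x_e^8+\E_a\bar y_e^8)\Big\|_3
\le C\kappa Y^8\delta^{p-2}\min(1,H/\ell)D,
\]
by \eqref{mom}, \eqref{cube} and $p\le8$.

Finally, integrate \eqref{duh} over $[0,s_0]$. Since $\int_0^tD\,ds\le C\tau$ and
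$\kappa\tau\le C\ell^2\delta^{2-\nu}$, \eqref{h} yields \eqref{main}.

\smallskip
\underline{Step 6}: the power rates. With $Y=1$, \eqref{main} gives
$\bar w^2\le C(\delta^{4-2\nu+2\alpha}+\delta^{p-\nu})$. We have $\alpha=2$ if $p\ge6$,
and $2\alpha>p-2$ if $p<6$. Hence
\begin{equation}\label{power}
\bar w\le C\delta^{\min(4-\nu,\,(p-\nu)/2)}.
\end{equation}
This proves Theorem \ref{T3}(i). In case (G), the extra error \eqref{time} is at most
$C\ell\delta^2$. So Theorem \ref{T2}(i) is also proved for $p\ge6$.

\smallskip
\underline{Step 7}: the logarithmic gain. Consider case (G) with $2<p<6$. The measure
$\mu_0$ is the law of $V_0=e^{-bt}X+\sigma N$, with $\sigma\ge c\ell$. A Gaussian change
of variables and the Cauchy--Schwarz inequality give
\[
\E|h'(V_0+z)|\le3w\,e^{z^2/(2\sigma^2)}.
\]
By \eqref{power}, $\bar w\le1$. Discretize $[-2Y\ell,2Y\ell]$ with mesh
$\ell\sqrt{\bar w}$. Since $h'$ is $1$-Lipschitz, we obtain
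$\E h^*(V_0)\le C\ell\sqrt{\bar w}\,e^{CY^2}$. Moreover $h^*\le|h'|+2Y\ell$, so that
\[
\|h^*(V_0)\|_2^2\le3w\|h^*(V_0)\|_2+2Y\ell\,\E h^*(V_0).
\]
As $h^*$ is also $1$-Lipschitz, $H\le\|h^*(V_0)\|_2+w\le C\ell\bar w^{1/4}e^{CY^2}$.

Take $Y=c'\sqrt{\log(1/\delta)}$ with $c'$ small. Then $Y\ge1$ for $\delta$ small, and
\eqref{power} gives $H/\ell\le C\delta^{(p-2)/16}$. By \eqref{main} and $2\alpha>p-2$,
\[
\bar w^2\le C\big[Y^{16}\delta^{2\alpha}+(\delta/Y)^{p-2}+\delta^p
+Y^8\delta^{17(p-2)/16}\big]\le C\rho_p(\delta)^2 .
\]
Together with \eqref{time}, this completes the proof of Theorem \ref{T2}(i).
\hfill$\square$

\section{Lower bounds}

Put $M_k(t)=\int v^kf_t(dv)$ and $\lambda_3=\int(1-\cos^3\theta)\beta$. If
$m_6(f_0)<\infty$, the weak formulation shows that $M_1$, $M_3-3M_1$ and $M_4-3$ decay
exactly exponentially. Their rates are $\int(1-\cos\theta)\beta$, $\lambda_3$ and
$\lambda_4(\beta)$. If $\beta_0$ is supported in $[-\eps,\eps]$, an expansion in powers of
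$1-\cos\theta$ gives
\begin{equation}\label{exp}
3b-\int(1-\cos^3\theta)\beta_0=3\gamma(1+O(\eps^2)),\qquad
4b-\lambda_4(\beta_0)=10\gamma(1+O(\eps^2)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
By \eqref{repM}, $m_4(f_t^\eps)-3$ decays at the rate $\lambda_4(\beta_1)+4b$. Thus
\[
m_4(f_t)-m_4(f_t^\eps)=(m_4(f_0)-3)\,e^{-\lambda_4(\beta)t}
\big(1-e^{-(4b-\lambda_4(\beta_0))t}\big).
\]
By (S), $\gamma\asymp\eps^{4-\nu}$. Since the sixth moments are bounded, the left-hand side
is at most $CW_2(f_t,f_t^\eps)$ in modulus. We conclude by \eqref{exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Let $\delta=\eps/\sqrt t$. The estimates on trees below are uniform in the truncation of
$\beta_\eps$ and pass to the weak limit.

\smallskip
\underline{Step 1}: a Dirac datum. Let $g_0$ be the Dirac mass at $1$. Then $g_t$ is
Gaussian. By \eqref{exp}, the fourth cumulant of $g_t^\eps$ is
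\[
-2e^{-\lambda_4t}+8e^{-(b+\lambda_3)t}-6e^{-4bt}
=4\gamma t\,e^{-4bt}(1+O(\eps^2))\ge c\eps^2t .
\]
Let $Z$ be the principal weight and $(\theta_i)$ the angles on the principal line. Then
$1-Z^2\le\sum\theta_i^2$. The $k$-th cumulant of this sum is at most
$t\eps^{2k-2}\le t^k$. By Khintchine's inequality,
$\|\sum a_e-1\|_6\le C\|1-Z^2\|_3^{1/2}\le C\sqrt t$. So both laws have centered sixth
moments at most $Ct^3$. By H\"older's inequality, their fourth cumulants differ by at most
$Ct^{3/2}W_2(g_t^\eps,g_t)$. Hence $W_2(g_t^\eps,g_t)\ge c\sqrt t\,\delta^2$. This settles
the case $p\ge6$, and the case where $\delta$ is bounded below.

\smallskip
\underline{Step 2}: rare fast particles. Let $p<6$ and let $\delta$ be small. Put
\[
Y=C_1\sqrt{\log(1/\delta)},\qquad K=Y/\delta,\qquad q=K^{-p}/2 .
\]
Let $g_0$ give mass $q$ to $K$ and mass $1-q$ to the point $v_0\in(0,1]$ for which the
energy is $1$. Then $g_0\in\mathcal A_p(2)$.

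Since $\int\theta^4\beta_\eps\ge c_1\eps^2$, the angles with $|\theta|\ge c\eps$ occur at
rate at least $c\eps^{-2}$. The principal weight of a tree of age at most $1$ satisfies
$\E\log(1/Z)\le1$, so $\PP(Z\ge e^{-4})\ge3/4$. Count the subtrees that leave the
principal line with $|\theta|\ge c\eps$ and whose own normalized principal weight is at
least $e^{-4}$. Their number is Poisson, with mean at least $c\delta^{-2}$. With
probability at least $1/2$, there are therefore at least $c\delta^{-2}$ non-principal
leaves with $|a_e|\ge c_2\eps$.

Note that $q\delta^{-2}\le1$. With probability at least $cq\delta^{-2}$, one of these
leaves carries $K$ and the principal leaf carries $v_0$. By Lemma \ref{tree}(1), with
conditional probability at least $1/4$, this leaf has a negative weight and the other
non-principal terms have a nonpositive sum. Since $\eps K=Y\sqrt t$,
\[
g_t^\eps\big((-\infty,\,v_0-c_2Y\sqrt t\,]\big)\ge cq\delta^{-2}.
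\]
On the other hand, $g_0$ is supported in $[v_0,\infty)$, so
\[
g_t\big((-\infty,\,v_0-c_2Y\sqrt t/2\,]\big)\le\PP\big(N\le\tfrac12-\tfrac12c_2Y\big).
\]
For $C_1$ large and $\delta$ small, this is less than half of the previous bound. Every
coupling thus moves a mass at least $cq\delta^{-2}$ over a distance at least
$cY\sqrt t$. It follows that
$W_2^2(g_t^\eps,g_t)\ge ctK^{2-p}\ge ct\rho_p(\delta)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The lower bounds follow from Theorem \ref{T2}(ii), with $t=1$ or $t=\eps^2$. The first
upper bound is Theorem \ref{T2}(i), and the bound $C\eps$ for $p\ge4$ is Theorem
\ref{T1}. Let $p<4$. For $t\ge\sqrt\eps$, Theorem \ref{T2}(i) gives $C\rho_p(\eps)$. For
$t\le\sqrt\eps$, Theorem \ref{T1} gives
$W_2^2\le Ct^{(4-p)/2}\eps^{p-2}\le C\rho_p(\eps)^2$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Distance to a Gaussian law}
Rio's theorem \cite[Theorem 4.1]{Rio} states the following. If the $Y_i$ are independent
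and centered, with $\sum\E Y_i^2=S^2>0$, then
$W_2^2(\sum Y_i,SN)\le C\,S^{-2}\sum\E Y_i^4$ for a universal constant $C$. Here a random
variable stands for its law.

\begin{lemme}\label{rio}
Let the $Y_i$ be finitely many independent symmetric variables, with
$\sum\E Y_i^2=S^2$. For every $\sigma>0$,
\[
W_2^2\Big(\sum Y_i,\sigma N\Big)\le C(S-\sigma)^2
+C\sum\E\big[Y_i^2\min(1,Y_i^2/\sigma^2)\big].
\]
\end{lemme}

\begin{proof}
Replace $Y_i$ by $Y_i'=Y_i\one_{|Y_i|\le\sigma}$. The squared cost is
$T=\sum\E[Y_i^2;|Y_i|>\sigma]$. The new variance $S'^2=S^2-T$ satisfies
$(S'-\sigma)^2\le2T+2(S-\sigma)^2$. If $S'\ge\sigma/2$, apply Rio's theorem to the $Y_i'$.
Otherwise, $W_2^2(\sum Y_i',S'N)\le2S'^2\le2(S'-\sigma)^2$.
\end{proof}

\subsection{A test function for $W_2$}

\begin{lemme}\label{dual}
Let $\mu,\mu'$ have finite second moments, with $w=W_2(\mu,\mu')>0$. There is a smooth
function $h$, whose derivatives of order at least $2$ are bounded, such that $|h''|\le1$,
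$\|h'\|_{L^2(\mu)}\le2w$ and $\int h\,d(\mu'-\mu)\ge w^2/5$.
\end{lemme}

\begin{proof}
Let $(X,X')$ be the monotone coupling, which is optimal. Put $U=(X+X')/2$ and
$\Delta=(X'-X)/2$. By monotonicity, $\Delta=k(U)$ for a $1$-Lipschitz function $k$ on
$\R$. If $h'=k$, then $|h'(X)|\le2|\Delta|$ and
\[
h(X')-h(X)=\int_{-\Delta}^{\Delta}k(U+r)\,dr\ge2\Delta^2-\Delta^2 .
\]
Since $\E\Delta^2=w^2/4$, it suffices to mollify $h$ at a scale much smaller than $w$.
\end{proof}

\subsection{Splitting a density}

\begin{lemme}\label{split}
Let $U$ have a density $\varrho\in H^1(\R)$, and let $\ell>0$. One can write
$U=U'+L\zeta$, with $\zeta$ independent of $(U',L)$, $0<L\le\ell$ and
\[
\PP(L<r\ell)\le\PP(|U|>\ell/r)+Cr^{1/2}\ell^{3/2}\|\varrho'\|_2,\qquad0<r\le1 .
\]
The construction is measurable in $\varrho$.
\end{lemme}

\begin{proof}
By scaling, take $\ell=1$. The density $\varphi$ of $\zeta$ satisfies
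\[
\sum_{k\in\mathbb Z}\varphi(x-k)=1,\qquad
\varphi(x)=2^{-49}\sum_{i=0}^{50}\binom{50}{i}\varphi(2x+25-i).
\]
For $j\ge0$, let $c_{jk}$ be the infimum of $\varrho$ on the support of
$\varphi(2^j\cdot-k)$. Put $\varrho_j(x)=\sum_kc_{jk}\varphi(2^jx-k)$ and
$\varrho_{-1}=0$. Expand $\varrho_j$ at the next scale by the second identity. The
coefficient of $\varphi(2^{j+1}\cdot-k')$ is a convex combination of infima over larger
intervals, so it is at most $c_{j+1,k'}$. Hence each $\varrho_j-\varrho_{j-1}$ is a
nonnegative combination of the functions $\varphi(2^j\cdot-k)$. Moreover
\[
0\le\varrho(x)-\varrho_j(x)\le\int_{|y-x|\le50\cdot2^{-j}}|\varrho'(y)|\,dy .
\]
Thus $\varrho=\sum_{j\ge0}(\varrho_j-\varrho_{j-1})$ is a mixture of the laws of
$2^{-j}(k+\zeta)$. This defines $(U',L)$, and
\[
\PP(L<2^{-j})=\int(\varrho-\varrho_j)\le\PP(|U|>1/r)+C2^{-j}r^{-1/2}\|\varrho'\|_2 .
\]
Choose $j$ with $2^{-j}\in[r,2r)$.
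\end{proof}

\end{document}
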